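\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\allowdisplaybreaks[2]

\newcommand\fii{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\ET{\bigwedge}
\newcommand\LOR{\bigvee}
\newcommand\sset{\subseteq}
\newcommand\bez{\smallsetminus}
\newcommand\nul{\varnothing}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\lh[1]{\lvert#1\rvert}
\newcommand\lgc{\mathbf}
\newcommand\IPC{\lgc{IPC}}
\newcommand\CPC{\lgc{CPC}}
\newcommand\BD{\lgc{BD}}
\newcommand\KC{\lgc{KC}}
\newcommand\ef{\mathit{EF}}
\newcommand\EF[1]{#1\text{-}\mathit{EF}}
\newcommand\Fr[1]{#1\text{-}\mathit{F}}
\newcommand\Fp[1]{#1\text{-}\mathit{F}^+}
\newcommand\Ptime{\mathrm P}
\newcommand\NC{\mathrm{NC}^1/\mathrm{poly}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\fs{fs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
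\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Cl}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\title{Frege versus extended Frege in intuitionistic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that intuitionistic Frege systems do not simulate extended Frege ($\ef$) systems unless $\Ptime\sset\NC$. To
every Boolean circuit~$C$ we assign an implicational tautology with a polynomial-size $\ef$ proof, such that any Frege
proof of it gives a polynomially larger Boolean \emph{formula} equivalent to~$C$. This holds in all
superintuitionistic logics of unbounded branching, and a similar result holds in modal logics included in $\lgc{S4}$
or~$\lgc{GL}$.

Conversely, if $\Ptime\sset\NC$ and classical Frege is polynomially bounded, then intuitionistic Frege does
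simulate~$\ef$. Thus, an unconditional separation would imply a superpolynomial lower bound on Boolean formulas for a
problem in~$\Ptime$, or on classical Frege proofs.
\end{abstract}

\section{Introduction}

Cook and Reckhow~\cite{cr} obtained extended Frege ($\ef$) systems by allowing Frege proofs to abbreviate formulas
with new variables, and it has been open ever since whether this shortens proofs superpolynomially. The lines of a
Frege proof are formulas, while those of an $\ef$ proof are in effect circuits. The problem is therefore regarded as
the counterpart of separating formula size from circuit size, that is, of proving $\Ptime\nsubseteq\NC$. In classical
logic this is only an analogy, as a separation of the complexity classes is not known to separate the proof systems.

Much more is known about lengths of proofs in intuitionistic logic ($\IPC$). Following work on the feasible
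disjunction property by Buss, Mints, and Pudl\'ak~\cite{bm,bp}, Hrube\v s~\cite{hru07,hru09} proved exponential lower
bounds for $\IPC$ and basic modal logics. Je\v r\'abek extended them to all logics of unbounded branching~\cite{j09}
and to implicational tautologies~\cite{j17,j25}; see~\cite{at} for a survey. However, these are bounds on the number of
lines, hence they apply to Frege and $\ef$ alike. Je\v r\'abek~\cite[Question~5.3]{j17} asked whether $\Fr\IPC$
polynomially simulates $\EF\IPC$. To our knowledge, no separation has been derived from a standard assumption on
computational complexity.

Our aim is to prove that in intuitionistic logic, the analogy with formulas and circuits is an actual reduction. In
Section~\ref{sec:taut}, we associate with every Boolean circuit~$C$ a tautology $\tau_C$ that has a short
$\EF\IPC$ proof. In Section~\ref{sec:extr}, we show that a Frege proof of~$\tau_C$ of size~$S$ yields a formula of size
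$S^{O(1)}$ equivalent to~$C$. Consequently, \emph{the answer to Je\v r\'abek's question is negative unless
$\Ptime\sset\NC$}, and the gap between the two systems is exponential if the gap between circuits and formulas is
(Theorem~\ref{thm:main} and Corollary~\ref{cor:sep}). The tautologies can be made implicational, and the result applies to
all superintuitionistic logics of unbounded branching. A variant covers $\lgc K$, $\lgc{K4}$, $\lgc{S4}$, and
$\lgc{GL}$ (Theorem~\ref{thm:modal}).

The separation is conditional, and Section~\ref{sec:conv} explains why. If valid implications between monotone
formulas are granted as free axioms, then Frege simulates $\EF\IPC$ \emph{if and only if} $\Ptime\sset\NC$
(Theorem~\ref{thm:iff}). It follows that an unconditional separation would prove either $\Ptime\nsubseteq\NC$, or a
superpolynomial lower bound for classical Frege (Corollary~\ref{cor:chain}).

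The closest earlier results we know of are due to Beyersdorff, Bonacina, Chew, and Pich~\cite{bbcp}, who tied Frege
systems for quantified Boolean formulas to circuit classes and to classical proof systems. In their setting, Frege
proofs give formulas for winning strategies. Intuitionistic interpolation does not behave in this way: even a Frege
proof can follow the evaluation of a circuit gate by gate (cf.~\cite{bm}), hence the interpolant is only a circuit. We
use instead the fact that the \emph{gates} of the interpolant are labelled with formulas from the proof, and we design
$\tau_C$ so that the labels must reveal the value of~$C$. The argument combines Hrube\v s's method with dag-like
lifting~\cite{ggks,lmmpz,drv}. Further credits are given where the ideas are used.

Some open problems are collected in Section~\ref{sec:concl}.

\section{Preliminaries}

We follow the set-up of \cite[\S2]{j17}. Formulas are built using $\to,\land,\lor,\bot$, with $\neg\fii=(\fii\to\bot)$
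and $\top=\neg\bot$. Implication associates to the right, and binds less strongly than $\land$ and~$\lor$. A formula is
\emph{positive} if it does not contain~$\bot$, \emph{implicational} if it only uses~$\to$, and \emph{monotone} if it is
built from variables using $\land,\lor,\bot,\top$. We put $[m]=\{0,\dots,m-1\}$, and we identify functions with their
graphs. If $C$ is a Boolean circuit, $\fs(C)$ denotes the least size of a classically equivalent formula. Since the
circuit value problem is in~$\Ptime$, we have $\Ptime\sset\NC$ iff $\fs(C)\le\lh C^{O(1)}$ for all~$C$.

The Frege system $\Fr\IPC$ consists of modus ponens and the schemata
\begin{gather*}
(\fii\to\psi\to\chi)\to(\fii\to\psi)\to\fii\to\chi,\qquad\fii\to\psi\to\fii,\qquad\bot\to\fii,\\
\fii\land\psi\to\fii,\qquad\fii\land\psi\to\psi,\qquad\fii\to\psi\to\fii\land\psi,\\
\fii\to\fii\lor\psi,\qquad\psi\to\fii\lor\psi,\qquad\fii\lor\psi\to(\fii\to\chi)\to(\psi\to\chi)\to\chi.
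\end{gather*}
A \emph{superintuitionistic (si) logic}~$L$ is an extension of $\IPC$ by axiom schemata, which we always assume to be
finitely many. Adding them to $\Fr\IPC$ gives~$\Fr L$. The system $\EF L$ further allows extension axioms $q\to\psi$,
$\psi\to q$ for fresh variables~$q$. It is p-equivalent to \emph{circuit Frege}, in which lines are represented by
circuits. The deduction theorem holds in these systems with a polynomial increase in size, hence we may argue
informally from assumptions. If $L\sset L'$, then $\Fr L$ proofs translate to $\Fr{L'}$ proofs of linear size.

A system \emph{simulates} another one if it has at most polynomially longer proofs of the same formulas. We do not
require the translation to be efficient, which makes separations stronger. Proofs of polynomial size are called
\emph{short}.

Classical logic is denoted~$\CPC$, and we put
\begin{gather*}
\BD_2=\IPC+p\lor(p\to q\lor\neg q),\qquad\KC=\IPC+\neg p\lor\neg\neg p,\\
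\BD_3=\IPC+r\lor\bigl(r\to p\lor(p\to q\lor\neg q)\bigr).
\end{gather*}
By~\cite{j09}, a si logic has \emph{unbounded branching} iff it is included in $\BD_2$ or in $\KC+\BD_3$. The reader may
take this as the definition. We will use the following results.

\begin{Thm}[Je\v r\'abek~\cite{j17}]\label{thm:jer}
\ \begin{enumerate}
\item\label{it:pos} A $\Fr{(\KC+\BD_3)}$ proof of a positive formula can be transformed in polynomial time into a
$\Fr{\BD_2}$ proof.
\item\label{it:imp} Let $\fii$ be a positive formula in which each disjunction occurs positively, or is reached from
the premise of some implication by passing only through $\land$ and~$\lor$. We can construct in polynomial time an
implicational formula~$\fii'$ such that for every si logic~$L$, the $\Fr L$ proofs of $\fii$ and~$\fii'$ are
polynomial-time constructible from each other, and likewise for $\EF L$ proofs.
\item\label{it:frag} An $\EF\IPC$ proof of an implicational formula can be transformed in polynomial time into a proof in
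the $\ef$ system $\EF{\IPC_\to}$ of the implicational fragment.
\end{enumerate}
\end{Thm}
These are Theorem~4.5, Theorem~3.6, and Proposition~4.9 of~\cite{j17}. The first one is applied to the frames of depth
at most~$2$, which validate $\KC+\BD_3$ when extended with a top point.

\begin{Thm}[\cite{agp,j11,bkkk}]\label{thm:mlk}
If an implication between monotone formulas has a $\Fr\CPC$ proof of size~$S$, then it has a proof of size $S^{O(1)}$
in the monotone sequent calculus, and therefore in~$\Fr\IPC$.
\end{Thm}

\begin{Def}
A \emph{monotone axiom} is a substitution instance of a classical tautology $\fii\to\psi$ with $\fii$ and $\psi$
monotone. Let $\Fp L$ be $\Fr L$ extended with all monotone axioms.
\end{Def}
Monotone axioms are intuitionistically valid. We do not claim that they can be recognized efficiently: $\Fp L$ is only
a device for measuring proof size when monotone reasoning comes for free.

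Our basic tool is an efficient form of Kleene's slash, as in \cite{fff,mk,j09}. Let $\pi$ be a $\Fp{\BD_2}$ proof, and
$\Phi$ the set of subformulas of its lines. A set $P\sset\Phi$ is \emph{$\pi$-closed} if it contains all lines of~$\pi$,
and it is closed under the rules
\[\frac{\psi\quad\psi\to\chi}\chi,\qquad\frac{\psi\quad\chi}{\psi\land\chi},\qquad
\frac\psi{\psi\lor\chi},\qquad\frac\chi{\psi\lor\chi}\]
whenever the conclusion is in~$\Phi$. Given a $\pi$-closed set~$P$ and a set of variables $V\sset P$, we define the
\emph{slashed} formulas in~$\Phi$ by induction. A variable is slashed iff it is in~$V$, and $\bot$ is not slashed. A
conjunction is slashed iff both conjuncts are, and a disjunction iff at least one disjunct is. An implication $\psi\to\chi$
is slashed iff it belongs to~$P$, and $\chi$ is slashed if $\psi$ is.

\begin{Lem}\label{lem:slash}
Assume that $\pi$ is an $\Fr\IPC$ proof, or that $P$ contains all classical tautologies from~$\Phi$. Then the slashed
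formulas form a $\pi$-closed subset of~$P$.
\end{Lem}
\begin{proof}
Slashed formulas are in~$P$ by induction on their complexity, and they are closed under the four rules by definition.
It remains to check that the axioms in~$\pi$ are slashed.

An axiom of $\Fr\IPC$ has the form $\psi_0\to\dots\to\psi_{k-1}\to\chi$, where $\chi$ is slashed whenever all $\psi_i$ are.
If $\psi_0,\dots,\psi_{i-1}$ are slashed, then $\psi_i\to\dots\to\chi$ is in~$P$ by modus ponens. Thus, the axiom is
slashed. If $P$ contains all classical tautologies from~$\Phi$, the same argument with $k=1$ applies to monotone axioms,
as the slash commutes with $\land,\lor,\bot,\top$. Finally, in $\psi\lor(\psi\to\chi\lor\neg\chi)$, the second disjunct
is a classical tautology, hence it is slashed unless $\psi$ is.
\end{proof}

\section{Tautologies from circuits}\label{sec:taut}

Fix a circuit~$C$ with $n$ nodes, which are inputs and binary NAND gates, and let $o$ be its output node. Put
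$t=72n^2$. The indices $j,k$ will range over $\mathbb Z/t\mathbb Z$.

We first describe a system of Boolean constraints. It has \emph{parameters} $s_{i,v}$ for $i<t$ and input nodes~$v$.
They form a tuple $s=\p{s_i:i<t}$ of $t$ independent inputs to~$C$. The \emph{unknowns} are
\begin{itemize}
\item $b_{i,v}$ for $i<t$ and all nodes~$v$; for a fixed~$i$, these form \emph{block}~$i$;
\item $a_{j,i,k}$ for $i\le t$ and all $j,k$; for a fixed~$j$, these are the \emph{cells} of \emph{register}~$j$.
\end{itemize}
Let $Z$ be the set of unknowns, and $N=\lh Z$. The \emph{constraints} are
\begin{align}
\label{eq:inp}b_{i,v}&=s_{i,v}&&\text{if $v$ is an input,}\\
\label{eq:gate}b_{i,v}&=\neg(b_{i,v'}\land b_{i,v''})&&\text{if $v$ is a gate with predecessors $v',v''$,}\\
\label{eq:first}a_{j,0,0}&=1,\\
\label{eq:shift}a_{j,i+1,k}&=(\neg b_{i,o}\land a_{j,i,k})\lor(b_{i,o}\land a_{j,i,k-i}),\\
\label{eq:last}a_{j,t,j}&=0,
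\end{align}
for all $i<t$ and $j,k$. Thus, block~$i$ evaluates $C(s_i)$. Each register holds a cyclic string of length~$t$, which is
rotated in step~$i$ by $i$ places if $C(s_i)=1$. Register~$j$ asserts that the total rotation $\sum_ii\,C(s_i)$ is not~$j$,
hence the system is unsatisfiable for every~$s$. The intuition is that a refutation which keeps few unknowns in memory
has to know which register is at fault.

Next, we compose the system with the index gadget, in the manner of Raz and McKenzie~\cite{rm}. Put
\[\kappa=96n^2,\qquad m=(\kappa N)^2,\]
and introduce variables $y_{z,\mu}$ for $z\in Z$ and $\mu<m$. Let $Q$ be the set of all variables $s_{i,v}$
and~$y_{z,\mu}$. For a constraint~$c$, let $Z_c$ be the set of its (at most four) unknowns. A \emph{lifted constraint} is a
pair $e=\p{c,f}$, where $f\colon Z_c\to[m]$. We identify it with the constant-size formula obtained from~$c$ by
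replacing each~$z$ with $y_{z,f(z)}$. Let $E$ be the set of lifted constraints. For $\xi\colon Z\to[m]$, put
\[E_\xi=\{\p{c,f}\in E:f\sset\xi\}.\]
Each $E_\xi$ is a copy of the original system, hence it is unsatisfiable.

The tautology says that a subset of~$E$ either includes no~$E_\xi$, or is unsatisfiable. Its general shape is taken
from~\cite{hru07,j09}.
\begin{Def}
For $q\in Q$, write $q^1=q$, and let $q^0$ be a new variable, which stands for the negation of~$q$. For $e\in E$, let
$\overline e$ be the disjunction of $\ET_qq^{\nu(q)}$ over all assignments~$\nu$ to the variables of~$e$ that falsify~$e$.
Using further variables $p_e,p'_e$ ($e\in E$) and $x_{z,\mu}$ ($z\in Z$, $\mu<m$), we define
\begin{align*}
\alpha_0&=\LOR_{e=\p{c,f}\in E}\Bigl(p'_e\land\ET_{z\in Z_c}x_{z,f(z)}\Bigr),
&\alpha&=\ET_{z\in Z}\LOR_{\mu<m}x_{z,\mu}\to\alpha_0,\\
\beta_0&=\LOR_{e\in E}(p_e\land\overline e),
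&\beta&=\ET_{q\in Q}(q^0\lor q^1)\to\beta_0,
\end{align*}
and
\[\tau_C=\ET_{e\in E}(p_e\lor p'_e)\to\alpha\lor\beta.\]
\end{Def}
Every constraint can be falsified, hence $\tau_C$ is a positive formula. It satisfies the assumptions of
Theorem~\ref{thm:jer}~(\ref{it:imp}).

\begin{Prop}\label{prop:upper}
Given $C$, we can construct in polynomial time the formula $\tau_C$ and its $\EF\IPC$ proof.
\end{Prop}
\begin{proof}
We work in circuit Frege. Call the cells $a_{j,0,k}$ with $k\ne0$ \emph{free}. Any other unknown~$z$ is the left-hand
side of exactly one of the constraints \eqref{eq:inp}--\eqref{eq:shift}, denoted~$c_z$. Order~$Z$ so that the remaining
unknowns of~$c_z$ precede~$z$. Put $z_j=a_{j,t,j}$, and let $e_{j,\mu}$ be the lifted constraint $y_{z_j,\mu}=0$ coming
from~\eqref{eq:last}. We define monotone circuits by $G_{z,\mu}=\top$ for free~$z$, and otherwise
\begin{align*}
G_{z,\mu}&=\LOR_{\substack{f\colon Z_{c_z}\to[m]\\f(z)=\mu}}
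 \Bigl(p_{\p{c_z,f}}\land\ET_{z'\in Z_{c_z}\bez\{z\}}G_{z',f(z')}\Bigr),\\
G&=\ET_j\LOR_{\mu<m}(p_{e_{j,\mu}}\land G_{z_j,\mu}).
\end{align*}
For a gate~$g$, let $g'$ be its dual, obtained by exchanging $\land$ with~$\lor$ and $\top$ with~$\bot$, and replacing
each $p_e$ with~$p'_e$. From the premise of~$\tau_C$, we derive $g\lor g'$ for all gates by induction. It thus suffices to
prove $G'\to\alpha$ and $G\to\beta$.

Assume the premise of~$\alpha$. We derive
\[x_{z,\mu}\land G'_{z,\mu}\to\alpha_0\]
by induction on~$z$. If $z$ is free, $G'_{z,\mu}=\bot$. Otherwise, the premise of~$\alpha$ splits the argument into at
most $m^3$ cases, in each of which we have $f\colon Z_{c_z}\to[m]$ such that $f(z)=\mu$, and $x_{z',f(z')}$ for all
$z'\in Z_{c_z}$. The corresponding conjunct of $G'_{z,\mu}$ gives $p'_{\p{c_z,f}}$, which yields~$\alpha_0$, or some
$G'_{z',f(z')}$, to which the induction hypothesis applies. Finally, $G'$ gives $\ET_\mu(p'_{e_{j,\mu}}\lor G'_{z_j,\mu})$
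for some~$j$. We have $x_{z_j,\mu}$ for some~$\mu$, and either alternative yields~$\alpha_0$.

Now assume the premise of~$\beta$. For $\ep\in\{0,1\}$, we define monotone circuits $W^\ep_z$, saying that the parameters
force $z$ to have the value~$\ep$. If $v$ is an input, $W^\ep_{b_{i,v}}=s^\ep_{i,v}$. If $v$ is a gate as
in~\eqref{eq:gate},
\[W^1_{b_{i,v}}=W^0_{b_{i,v'}}\lor W^0_{b_{i,v''}},\qquad W^0_{b_{i,v}}=W^1_{b_{i,v'}}\land W^1_{b_{i,v''}}.\]
For cells, $W^0_{a_{j,i,k}}=\bot$ and $W^1_{a_{j,i,k}}=U_{i,k}$, where $U_{0,0}=\top$, $U_{0,k}=\bot$ for $k\ne0$, and
\[U_{i+1,k}=(W^0_{b_{i,o}}\land U_{i,k})\lor(W^1_{b_{i,o}}\land U_{i,k-i}).\]
We derive $W^0_{b_{i,v}}\lor W^1_{b_{i,v}}$ by induction on~$v$, and then $\LOR_kU_{i,k}$ by induction on~$i$. Next, we derive
\begin{equation}\label{eq:force}
G_{z,\mu}\land W^\ep_z\to y^\ep_{z,\mu}\lor\beta_0
\end{equation}
by induction on~$z$. This is trivial if $W^\ep_z=\bot$, which covers free~$z$. Otherwise, we distinguish cases according
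to the disjunct of~$G_{z,\mu}$, obtaining $p_e$ for some $e=\p{c_z,f}$, along with the circuits $G_{z',f(z')}$. Unwinding
$W^\ep_z$ by one step and using the induction hypothesis, we get either~$\beta_0$, or literals $q^{\ep'}$ for some
variables of~$e$ whose values, together with~$e$, force $y_{z,\mu}=\ep$. We split on the remaining variables~$q$ of~$e$
using $q^0\lor q^1$. In each case, we have $y^\ep_{z,\mu}$, or a disjunct of~$\overline e$ and hence~$\beta_0$.

To finish, we have $U_{t,j}=W^1_{z_j}$ for some~$j$, and $G$ gives $p_{e_{j,\mu}}\land G_{z_j,\mu}$ for some~$\mu$.
By~\eqref{eq:force}, we obtain $\beta_0$ or $y^1_{z_j,\mu}$. The latter is $\overline{e_{j,\mu}}$, hence it also
yields~$\beta_0$.
\end{proof}

\section{Extraction of formulas from proofs}\label{sec:extr}

We keep the notation of Section~\ref{sec:taut}. A proof of~$\tau_C$ will be turned into a formula for~$C$ in three steps.
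First, it gives a small set of formulas within which all the systems $E_\xi$ can be refuted. Second, such a set gives
a narrow refutation of the original constraints, whose lines are switched on and off by small formulas in the
parameters. Third, the order of the lines that are switched on reveals the value of~$C$.

\subsection{Refuting sets}

\begin{Def}
If $\nul\ne\Gamma\sset\Lambda$ are sets of formulas, let $\cl_\Lambda(\Gamma)$ be the least superset of~$\Gamma$ which
contains every $\lambda\in\Lambda$ that follows classically from two (not necessarily distinct) of its elements.

A set $\Lambda$ of formulas in the variables~$Q$ is \emph{refuting} if $E\cup\{\bot\}\sset\Lambda$, and
$\bot\in\cl_\Lambda(E_\xi)$ for all $\xi\colon Z\to[m]$.
\end{Def}

The next lemma is the usual interpolation argument, except that we retain the formulas attached to the gates of the
interpolant.
\begin{Lem}\label{lem:refuting}
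If $\tau_C$ has a $\Fp{\BD_2}$ proof~$\pi$, there is a refuting set of $O(\lh\pi)$ formulas, each of size $O(\lh\pi)$.
\end{Lem}
\begin{proof}
Let $\Phi$ be the set of subformulas of~$\pi$. Define a substitution~$\sigma$ by $\sigma(p_e)=e$ for $e\in E$, and
$\sigma(q^1)=q$, $\sigma(q^0)=\neg q$ for $q\in Q$. All other variables, including $p'_e$, are mapped to~$\top$. We claim
that $\Lambda=\sigma(\Phi)\cup\{\bot\}$ is refuting. Clearly, $E\sset\Lambda$.

Fix $\xi$, and put
\[\Gamma=\{p_e:e\in E_\xi\}\cup\{p'_e:e\in E\bez E_\xi\},\qquad P=\cl_\Phi(\Gamma).\]
The set $P$ contains all classical tautologies from~$\Phi$, and it is $\pi$-closed. Apply Lemma~\ref{lem:slash} with
$V=\Gamma$. Both $\tau_C$ and its premise are slashed, hence $\alpha\in P$ or $\beta\in P$.

Consider the classical assignment whose true variables are those in~$\Gamma$ and those of the form $x_{z,\xi(z)}$. It
satisfies~$\Gamma$, hence~$P$, but it falsifies~$\alpha$. Thus, $\beta\in P$.

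Since $\sigma(\Gamma)\sset E_\xi\cup\{\top\}$, and $\sigma$ preserves classical consequence, we have
$\sigma(\beta)\in\cl_\Lambda(E_\xi)$. The premise of $\sigma(\beta)$ is a classical tautology, and each disjunct of its
conclusion is equivalent to $e\land\neg e$. Therefore $\sigma(\beta)$ is unsatisfiable, and $\bot\in\cl_\Lambda(E_\xi)$.
\end{proof}

\subsection{Guarded refutations}

A \emph{partial assignment} is a partial function $\rho\colon Z\to\{0,1\}$. It \emph{violates} a constraint~$c$ for given
parameters~$s$ if $Z_c\sset\dom\rho$, and $c$ is false under $\rho$ and~$s$.

\begin{Def}\label{def:guarded}
A \emph{guarded refutation} is a sequence of \emph{lines} $\p{\rho,\theta}$, where $\rho$ is a partial assignment, and the
\emph{guard} $\theta$ is a formula in the parameters. A line is \emph{active at~$s$} if $s$ satisfies its guard. We require
that the last line has $\rho=\nul$ and is always active, and that for every $s$ and every line $\p{\rho,\theta}$ active
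at~$s$, one of the following holds:
\begin{enumerate}
\item\label{it:leaf} $\rho$ violates a constraint for~$s$;
\item\label{it:inner} there is a set $I$ with $\dom\rho\sset I\sset Z$ and $\lh I\le2n$, such that every extension of~$\rho$
to~$I$ includes the assignment of an earlier line active at~$s$.
\end{enumerate}
\end{Def}

For a fixed~$s$, the active lines amount to a resolution refutation of width $2n$, and the existence of such a
refutation is what dag-like lifting theorems provide~\cite{ggks,lmmpz,drv}. We need to control in addition how it
depends on~$s$. We therefore give a self-contained proof, in which the sequence of assignments does not depend on~$s$ at
all. It is a closure argument in the style of Razborov~\cite{razb}, using spread families~\cite{alwz} as
in~\cite{lmmpz,drv}.

Let $J\sset Z$. A nonempty family $\mathcal B$ of functions $J\to[m]$ is \emph{spread} if each partial function~$g_0$ is
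included in at most $\kappa^{-\lh{g_0}}\lh{\mathcal B}$ of its members. If $y$ is an assignment to the variables
$y_{z,\mu}$, and $f\colon Z\to[m]$ is a partial function, let $y[f]$ be the partial assignment $z\mapsto y_{z,f(z)}$.

\begin{Lem}\label{lem:spread}
Let $\lh J\le2n$, let $\mathcal B$ be a spread family of functions $J\to[m]$, and let $\rho\colon J\to\{0,1\}$. For a
uniformly random~$y$, the probability that no $g\in\mathcal B$ satisfies $y[g]=\rho$ is at most $2^{-16n}$.
\end{Lem}
\begin{proof}
Let $R\sset J\times[m]$ contain each element independently with probability $r=1/(32n)$, and let $X$ be the number of
$g\in\mathcal B$ included in~$R$. For independent uniform $g,g'\in\mathcal B$,
\[\frac{\mathbb E X^2}{(\mathbb E X)^2}=\mathbb E_{g,g'}\,r^{-\lh{g\cap g'}}
\le\mathbb E_g\sum_{g_0\sset g}r^{-\lh{g_0}}\Pr_{g'}[g_0\sset g']
\le\Bigl(1+\frac1{r\kappa}\Bigr)^{2n}\le e^{2/3}<2,\]
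as $r\kappa=3n$. Thus, $\Pr[X>0]\ge1/2$ by the Cauchy--Schwarz inequality. The union of $16n$ independent copies of~$R$
therefore includes a member of~$\mathcal B$ with probability at least $1-2^{-16n}$. This union contains each element
independently with probability at most~$1/2$, hence the same bound holds for a uniformly random subset of
$J\times[m]$. The set $\{\p{z,\mu}:y_{z,\mu}=\rho(z)\}$ is such a subset.
\end{proof}

\begin{Prop}\label{prop:lift}
Let $m^2\le S\le2^n$. If there is a refuting set $\Lambda$ of at most $S$ formulas of size at most~$S$, then there is a
guarded refutation with at most $S^{13}$ lines, whose guards have size $O(S)$.
\end{Prop}
\begin{proof}
Put $w=\lceil2\log_mS\rceil$. Since $m\ge16$, we have $4\le w\le n$ and $S^2\le m^w\le S^3$.

We build a list of pairs $\p{\lambda,f}$, where $\lambda\in\Lambda$, and $f\colon Z\to[m]$ is a partial function with
$\lh f\le2w$. We append new pairs by the following rules for as long as possible, and record for each pair how it was
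obtained.
\begin{itemize}
\item[(A)] If $e=\p{c,f}\in E$, append $\p{e,f}$.
\item[(B)] Suppose that $\p{\lambda_0,f_0}$ and $\p{\lambda_1,f_1}$ are listed, $\lh{f_0},\lh{f_1}\le w$, $f_0\cup f_1$ is a
function, and $\lambda$ follows classically from $\lambda_0$ and~$\lambda_1$. Append $\p{\lambda,f_0\cup f_1}$.
\item[(C)] Suppose that $\dom f\subsetneq I\sset Z$, $\lh I\le2w$, and $\mathcal B$ is a spread family of functions
$I\bez\dom f\to[m]$ such that $\p{\lambda,f\cup g}$ is listed for all $g\in\mathcal B$. Append $\p{\lambda,f}$.
\end{itemize}
The length of the list is at most $S(Nm+1)^{2w}\le Sm^{4w}\le S^{13}$. Call a listed pair $\p{\lambda,f}$ \emph{minimal} if no
$\p{\lambda,f'}$ with $f'\subsetneq f$ is listed.

\begin{Cl}\label{cl:count}
For each $\lambda$ and $I$, there are at most $\kappa^{\lh I}$ minimal pairs $\p{\lambda,f}$ with $\dom f=I$.
\end{Cl}
Otherwise, let $\mathcal A$ be the family of these~$f$, and note that $\lh I\le2w$. Choose a maximal partial function
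$f_0\colon I\to[m]$ included in more than $\kappa^{\lh I-\lh{f_0}}$ members of~$\mathcal A$. It exists, as $\nul$ has this
property, and $\dom f_0\ne I$, as a total function is included in at most one member. By maximality,
$\{f\bez f_0:f_0\sset f\in\mathcal A\}$ is spread. Thus, $\p{\lambda,f_0}$ is listed by~(C), contradicting the minimality of
the pairs $\p{\lambda,f}$ with $f_0\sset f\in\mathcal A$.

\begin{Cl}\label{cl:empty}
The pair $\p{\bot,\nul}$ is listed.
\end{Cl}
Choose $\xi\colon Z\to[m]$ uniformly at random. By Claim~\ref{cl:count}, for fixed $\lambda$ and~$l$, the probability that
$f\sset\xi$ for some minimal $\p{\lambda,f}$ with $\lh f=l$ is at most $(N\kappa/m)^l=m^{-l/2}$. We have
\[S\sum_{l>w}m^{-l/2}\le\sum_{l\ge1}m^{-l/2}\le\frac13.\]
Hence we can fix $\xi$ such that every minimal pair $\p{\lambda,f}$ with $f\sset\xi$ has $\lh f\le w$, and has $f=\nul$ if
$\lambda=\bot$.

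We show by induction on the generation of $\cl_\Lambda(E_\xi)$ that each of its elements~$\lambda$ has a listed pair
$\p{\lambda,f}$ with $f\sset\xi$. For $\lambda\in E_\xi$, use~(A). If $\lambda$ follows from earlier $\lambda_0$
and~$\lambda_1$, take their pairs to be minimal. Then their functions have size at most~$w$, and (B) applies. Since
$\Lambda$ is refuting, we obtain a minimal pair $\p{\bot,f}$ with $f\sset\xi$, and the claim follows.

\medskip
We now fix an assignment~$y$ such that for every recorded application of~(C), and every
$\rho\colon I\bez\dom f\to\{0,1\}$, some $g\in\mathcal B$ satisfies $y[g]=\rho$. It exists by Lemma~\ref{lem:spread}, as
there are at most $S^{13}2^{2w}\le2^{15n}$ such requirements.

Cut off the list after $\p{\bot,\nul}$, and replace each pair $\p{\lambda,f}$ with the line
\[\p{y[f],\neg\lambda(s,y)},\]
where the fixed values of $y$ are substituted as constants. The last line has the required form. Let a line be active
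at~$s$, so that $\lambda(s,y)$ is false. If it comes from~(A), then $y[f]$ violates~$c$. If it comes from~(B), then
$\lambda_0(s,y)$ or $\lambda_1(s,y)$ is false, hence Definition~\ref{def:guarded}~(\ref{it:inner}) holds with $I=\dom f$. If it
comes from~(C), then every extension of $y[f]$ to~$I$ equals $y[f\cup g]$ for some $g\in\mathcal B$. This is the
assignment of an earlier line with the same guard.
\end{proof}

\subsection{Evaluation of the circuit}

For $h\in\{0,1\}^t$, define the \emph{$h$-track} of a cell $a_{j,l,k}$ as
\[k-\sum_{i<l}i\,h_i\in\mathbb Z/t\mathbb Z.\]
If $b_{i,o}=h_i$ for all~$i$, the constraints~\eqref{eq:shift} say that each register is constant on each $h$-track.

Let $\rho$ be a partial assignment. It \emph{touches} a block or a register if its domain meets it. The \emph{marks} of
register~$j$ under~$\rho$ are the pairs $\p{z,\rho(z)}$ for cells $z\in\dom\rho$ of this register, and the two
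\emph{boundary marks} $\p{a_{j,0,0},1}$ and $\p{a_{j,t,j},0}$. We say that $\rho$ is \emph{$h$-safe} if no register touched
by~$\rho$ has two marks with opposite values on the same $h$-track.

Now fix parameters~$s$, and put $h_i=C(s_i)$. We say that $\rho$ is \emph{correct} on block~$i$ if it gives each
$b_{i,v}\in\dom\rho$ the value of node~$v$ on input~$s_i$. It is \emph{good} if it is $h$-safe and correct on all blocks.
For $i<t$ and $\ep\in\{0,1\}$, it is \emph{$\p{i,\ep}$-good} if it does not touch block~$i$, it is correct on the other
blocks, and it is safe for the vector obtained from~$h$ by setting its $i$th bit to~$\ep$.

The following properties are immediate. All these notions are inherited by subsets of~$\rho$. A good assignment
violates no constraint. An $\p{i,h_i}$-good assignment is good. Most importantly, whether $\rho$ is $\p{i,\ep}$-good does
not depend on~$s_i$.

\begin{Lem}\label{lem:flip}
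Let $\rho$ be good, $\dom\rho\sset I\sset Z$, and $\lh I\le2n$. For at least two thirds of all $i<t$, $\rho$ has an
$\p{i,1-h_i}$-good extension to~$I$.
\end{Lem}
\begin{proof}
Let $h^i$ be $h$ with the $i$th bit flipped. Consider a register that meets~$I$, and two of its marks under~$\rho$ with
opposite values, in cells $a_{j,l,k}$ and $a_{j,l',k'}$, where $l\le l'$. They lie on the same $h^i$-track iff
\begin{equation}\label{eq:track}
k'-k\equiv\sum_{l\le u<l'}u\,h^i_u\pmod t.
\end{equation}
If $i\notin[l,l')$, the two marks are not both boundary marks, hence $\rho$ touches the register. The sum is the same as
for~$h$, thus \eqref{eq:track} fails, as $\rho$ is $h$-safe. If $i\in[l,l')$, the sum differs from that for~$h$ by $\pm i$.
Hence \eqref{eq:track} holds for at most two values of~$i$.

A register containing $r\ge1$ elements of~$I$ has at most $3r$ marks, hence at most $9r^2/4$ pairs of marks with opposite
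values. Altogether, at most $2\cdot\frac94(2n)^2=18n^2$ values of~$i$ satisfy~\eqref{eq:track} for some such pair. At most
$2n$ blocks meet~$I$. Since $18n^2+2n\le t/3$, it suffices to consider an~$i$ of neither kind.

In each register meeting~$I$, give all cells of each $h^i$-track the common value of the marks on it, or~$0$ if there are
none. Give the unknowns in blocks their correct values. The restriction of this assignment to~$I$ extends~$\rho$, and it is
$\p{i,1-h_i}$-good.
\end{proof}

We will evaluate $C$ on one input by placing it among other inputs whose computations are hard-wired. This device is
familiar from work on selective and approximable sets~\cite{ko,abg}.

\begin{Prop}\label{prop:decode}
If there is a guarded refutation with $M$ lines and guards of size at most~$S$, then $\fs(C)\le n^{O(1)}MS$.
\end{Prop}
\begin{proof}
For each $i<t$ and each choice of the inputs $s_l$, $l\ne i$, define a \emph{predictor}, which is a Boolean function
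of~$s_i$. It finds the first line active at~$s$ whose assignment is $\p{i,0}$-good or $\p{i,1}$-good; the last line is
always a candidate. It outputs~$1$ if this assignment is $\p{i,0}$-good, and $0$ otherwise. Goodness in this sense does not
depend on~$s_i$. Thus, the predictor is a decision list whose tests are guards with some variables fixed, and it has a
formula of size $O(MS)$.

We claim that for every~$s$, the predictor determined by $i$ and $\p{s_l:l\ne i}$ outputs $h_i=C(s_i)$ for at least two
thirds of all~$i$. Let $\p{\rho,\theta}$ be the first line active at~$s$ such that $\rho$ is good. It exists, as $\nul$ is
good. Since $\rho$ violates no constraint, there is a set~$I$ as in Definition~\ref{def:guarded}~(\ref{it:inner}). Let $i$ be
as in Lemma~\ref{lem:flip}. The $\p{i,1-h_i}$-good extension of~$\rho$ includes the assignment of an earlier active line,
which is then also $\p{i,1-h_i}$-good. Hence the line found by the predictor precedes $\p{\rho,\theta}$. Its assignment is
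not good, and in particular not $\p{i,h_i}$-good. It is therefore $\p{i,\ep}$-good just for $\ep=1-h_i$, and the output
is~$h_i$.

Let $\mathcal D$ be any distribution on inputs to~$C$. Choose $s_0,\dots,s_{t-1}$ independently from~$\mathcal D$, and $i$
uniformly. By the claim and averaging, some predictor agrees with~$C$ with probability at least $2/3$
under~$\mathcal D$. By the minimax theorem, there is a distribution on predictors that gives the right answer with
probability at least $2/3$ on every input. By Hoeffding's inequality, the majority of $O(n)$ independent samples errs on
any given input with probability less than $2^{-n}$, hence some such majority computes~$C$. It remains to recall that
majority has formulas of polynomial size~\cite{val}.
\end{proof}

\subsection{Separation}

\begin{Prop}\label{prop:lower}
If there is a refuting set of at most $S$ formulas of size at most~$S$, then $\fs(C)\le S^{O(1)}$. In particular,
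$\fs(C)\le\lh\pi^{O(1)}$ for every $\Fp{\BD_2}$ proof $\pi$ of~$\tau_C$.
\end{Prop}
\begin{proof}
We have $S\ge m^2\ge n$, as the set includes~$E$. If $S>2^n$, use the trivial bound $\fs(C)=O(n2^n)$. Otherwise,
Propositions \ref{prop:lift} and~\ref{prop:decode} give $\fs(C)\le n^{O(1)}S^{14}$. The second assertion follows by
Lemma~\ref{lem:refuting}.
\end{proof}

\begin{Thm}\label{thm:main}
Given a Boolean circuit~$C$, we can construct in polynomial time an implicational formula $\tau'_C$ and its
$\EF{\IPC_\to}$ proof, with the following property. If $L$ is a si logic of unbounded branching, then every $\Fr L$ proof
of~$\tau'_C$ has size $\fs(C)^{\Omega(1)}$.
\end{Thm}
\begin{proof}
Rewrite $C$ with NAND gates, and apply Theorem~\ref{thm:jer}~(\ref{it:imp}) to~$\tau_C$. The upper bound follows from
Proposition~\ref{prop:upper} and Theorem~\ref{thm:jer}~(\ref{it:frag}).

An $\Fr L$ proof of~$\tau'_C$ gives a polynomially longer $\Fr L$ proof of~$\tau_C$, hence a proof in $\Fr{\BD_2}$ or
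$\Fr{(\KC+\BD_3)}$. As $\tau_C$ is positive, Theorem~\ref{thm:jer}~(\ref{it:pos}) reduces the second case to the first.
Proposition~\ref{prop:lower} now applies.
\end{proof}

\begin{Cor}\label{cor:sep}
Let $L$ be $\IPC$, or any si logic of unbounded branching. If $\Ptime\nsubseteq\NC$, then $\Fr L$ does not simulate
$\EF L$, even on implicational tautologies. If some language in~$\Ptime$ requires formulas of size $2^{n^{\Omega(1)}}$, then
$\EF L$ has exponential speed-up over~$\Fr L$.
\end{Cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to polynomial-size circuits for the hard language.
\end{proof}

Only Lemma~\ref{lem:refuting} depends on the logic, hence the lower bound carries over to modal logics. Here, $\Fr L$
consists of classical Frege, finitely many modal axiom schemata, and the necessitation rule.

\begin{Thm}\label{thm:modal}
The formulas
\[\tau^\Box_C=\ET_{e\in E}(\Box p_e\lor\Box p'_e)\to\Box\alpha\lor\Box\beta\]
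have polynomial-time constructible $\EF{\lgc K}$ proofs. If $L$ is a normal modal logic included in $\lgc{S4}$
or~$\lgc{GL}$, their $\Fr L$ proofs have size $\fs(C)^{\Omega(1)}$. Thus, $\Fr L$ does not simulate $\EF L$ unless
$\Ptime\sset\NC$.
\end{Thm}
\begin{proof}
In the notation of Proposition~\ref{prop:upper}, the premise of~$\tau^\Box_C$ yields $\Box g\lor\Box g'$ by induction on
the gates. The proofs of $G'\to\alpha$ and $G\to\beta$ give $\Box G'\to\Box\alpha$ and $\Box G\to\Box\beta$. This proves the
upper bound.

For the lower bound, we may assume that $L$ is $\lgc{S4}$ or~$\lgc{GL}$. Let $\pi$ be a proof of~$\tau^\Box_C$, and $\Phi$ the set of its
subformulas. For $\lgc{S4}$, let $\fii^\circ$ be $\fii$ with all boxes erased. For $\lgc{GL}$, let it be $\fii$ with all
maximal boxed subformulas replaced by~$\top$. If $\fii$ is a line of~$\pi$, then $\fii^\circ$ is a classical tautology.

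Fix $\xi$, let $\Gamma$ and~$\sigma$ be as in Lemma~\ref{lem:refuting}, and put
\[P=\{\fii\in\Phi:\fii^\circ\in\cl_{\Phi^\circ}(\Gamma)\}.\]
Then $P$ contains all lines of~$\pi$, and it is closed under modus ponens. Define a Boolean valuation on~$\Phi$ by making
all variables true, and making $\Box\fii$ true iff $\fii\in P$ and, in the case of $\lgc{S4}$, $\fii$ is true.

Instances of $\Box(\fii\to\psi)\to\Box\fii\to\Box\psi$ are true. For $\lgc{S4}$, so are $\Box\fii\to\fii$ and
$\Box\fii\to\Box\Box\fii$, as $(\Box\fii)^\circ=\fii^\circ$. For $\lgc{GL}$, so is $\Box(\Box\fii\to\fii)\to\Box\fii$, as
$(\Box\fii\to\fii)^\circ$ is equivalent to~$\fii^\circ$. Modus ponens and necessitation of lines of~$\pi$ preserve truth.
Thus, $\tau^\Box_C$ is true. Its premise is true as well, hence $\alpha\in P$ or $\beta\in P$.

The rest of the proof of Lemma~\ref{lem:refuting} shows that $\sigma(\Phi^\circ)\cup\{\bot\}$ is refuting, and we conclude by
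Proposition~\ref{prop:lower}.
\end{proof}

\section{Elimination of extension variables}\label{sec:conv}

One might hope to remove the assumption from Corollary~\ref{cor:sep}, since monotone formulas are unconditionally weaker
than monotone circuits~\cite{rm}, and intuitionistic formulas define monotone functions. We will see that implication
defeats this hope. It lets a Frege proof make use of arbitrary Boolean formulas for the gates of a monotone circuit, and
such circuits are all that an $\ef$ proof needs.

Fix an $\EF\IPC$ proof of size~$S$ of a formula~$\fii$. Replace the extension variables by their definitions, and insert
proofs of the resulting formulas $\psi\to\psi$. We obtain an $\Fr\IPC$ proof~$\pi$, which may be exponentially large, but
whose set of subformulas~$\Phi$ has $O(S)$ elements. Let $\Psi\sset\Phi$ be the set of subformulas of~$\fii$, and
$\ell=\lh\Psi$. For $Y\sset\Psi$, let $\cl_\pi(Y)$ be the least $\pi$-closed set including~$Y$.

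A \emph{local rule} is one of the following sequents $U\Rightarrow U'$, provided all its formulas belong to~$\Psi$:
\begin{gather*}
\bot\Rightarrow{},\qquad\psi\land\chi\Rightarrow\psi,\qquad\psi\land\chi\Rightarrow\chi,\qquad
 \psi,\chi\Rightarrow\psi\land\chi,\\
\psi\Rightarrow\psi\lor\chi,\qquad\chi\Rightarrow\psi\lor\chi,\qquad\psi\lor\chi\Rightarrow\psi,\chi,\\
\psi,\psi\to\chi\Rightarrow\chi,\qquad\chi\Rightarrow\psi\to\chi.
\end{gather*}
In each case, $\ET U\to\LOR U'$ has a short $\Fr\IPC$ proof.

\begin{Lem}\label{lem:sat}
Assume that $Y\sset\Psi$ satisfies the following conditions:
\begin{enumerate}
\item\label{it:loc} if $U\Rightarrow U'$ is a local rule and $U\sset Y$, then $U'$ meets~$Y$;
\item\label{it:sat} if $(\psi\to\chi)\in\cl_\pi(Y)\cap\Psi$ and $\psi\notin Y$, then $(\psi\to\chi)\in Y$.
\end{enumerate}
Then $\cl_\pi(Y)\cap\Psi=Y$.
\end{Lem}
\begin{proof}
Consider the slash given by $P=\cl_\pi(Y)$ and the set $V$ of variables in~$Y$. We show by induction that a formula
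from~$\Psi$ is slashed iff it is in~$Y$. For variables, $\bot$, $\land$, and~$\lor$, this follows from the definition
and~(\ref{it:loc}).

Suppose that $(\psi\to\chi)\in Y$. Then it is in~$P$. If $\psi$ is slashed, then $\psi\in Y$, hence $\chi\in Y$, and $\chi$
is slashed. Conversely, suppose that $\psi\to\chi$ is slashed. If $\psi\notin Y$, use~(\ref{it:sat}). Otherwise $\psi$ is
slashed, hence so is~$\chi$. Then $\chi\in Y$, and $(\psi\to\chi)\in Y$ by~(\ref{it:loc}).

By Lemma~\ref{lem:slash}, the slashed formulas form a $\pi$-closed set. It includes~$Y$, hence also $\cl_\pi(Y)$.
\end{proof}

Represent subsets $Y\sset\Psi$ by assignments to variables $r_\psi$, $\psi\in\Psi$. By unrolling $\lh\Phi$ rounds of the
closure, we get a monotone circuit of size $S^{O(1)}$ and fan-in two which has, for each $\chi\in\Psi$, a gate $g^\chi$
computing whether $\chi\in\cl_\pi(Y)$.

Assume now $\Ptime\sset\NC$, so that every gate is equivalent to a formula of size $S^{O(1)}$. We make these formulas
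monotone on each slice, following Berkowitz~\cite{berk} and Atserias, Galesi, and Pudl\'ak~\cite{agp}. Let $T_k$ be a
monotone formula of polynomial size expressing $\lh Y\ge k$~\cite{val}, with $T_0=\top$ and $T_{\ell+1}=\bot$. For
$k\le\ell$, let $\nu_{k,\psi}$ be $T_k$ with $r_\psi$ replaced by~$\bot$. If $\lh Y=k$, it is true iff $\psi\notin Y$.
Moreover,
\begin{equation}\label{eq:pseudo}
r_\psi\land\nu_{k,\psi}\to T_{k+1}
\end{equation}
is a monotone axiom. For a gate~$g$, take its formula in negation normal form, and replace each $\neg r_\psi$ with
$\nu_{k,\psi}$. The result is a monotone formula~$g_k$ that agrees with~$g$ when $\lh Y=k$. Notice that if $\gamma$
and~$\delta$ are monotone, and $\gamma\to\delta$ holds whenever $\lh Y=k$, then
\begin{equation}\label{eq:slice}
T_k\land\gamma\to\delta\lor T_{k+1}
\end{equation}
is a monotone axiom. We glue the slices together by putting
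\[\hat g=\ET_{k\le\ell}(T_k\to g_k\lor T_{k+1}).\]

\begin{Lem}\label{lem:rep}
For all gates $g$ and $k\le\ell$, there are $\Fp\IPC$ proofs of size $S^{O(1)}$ of
\begin{align}
\label{eq:down}T_k\land\hat g&\to g_k\lor T_{k+1},\\
\label{eq:up}T_k\land g_k&\to\hat g\lor T_{k+1}.
\end{align}
\end{Lem}
\begin{proof}
The first formula is immediate. Using \eqref{eq:slice} and~\eqref{eq:down} on every slice, we obtain short proofs of
\[\begin{array}{ll}
r_\psi\to\hat g&\text{if $g$ is the input $r_\psi$,}\\[2pt]
\hat g&\text{if $g$ is the constant $\top$,}\\[2pt]
\hat f\land\hat h\to\hat g&\text{if $g=f\land h$,}\\[2pt]
\hat f\lor\hat h\to\hat g&\text{if $g=f\lor h$.}
\end{array}\]
We derive \eqref{eq:up} by induction on~$g$. If $g=f\circ h$ with $\circ\in\{\land,\lor\}$, then $T_k\land g_k$ implies
$(f_k\circ h_k)\lor T_{k+1}$ by~\eqref{eq:slice}. The induction hypothesis gives $(\hat f\circ\hat h)\lor T_{k+1}$, hence
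$\hat g\lor T_{k+1}$. If $g$ is an input or a constant~$\gamma$, then $T_k\land g_k$ implies $\gamma\lor T_{k+1}$
by~\eqref{eq:slice}, and $\gamma$ implies~$\hat g$. Each step adds polynomially many formulas of polynomial size.
\end{proof}

\begin{Thm}\label{thm:iff}
$\Fp\IPC$ simulates $\EF\IPC$ if and only if $\Ptime\sset\NC$.
\end{Thm}
\begin{proof}
The left-to-right implication follows from Propositions \ref{prop:upper} and~\ref{prop:lower}.

For the converse, we use the notation above. Let $\chi\in\Psi$ and $k\le\ell$. If $\lh Y=k$ and $\chi\in\cl_\pi(Y)$, then
$\chi\in Y$, or one of the conditions of Lemma~\ref{lem:sat} fails. Therefore
\begin{multline}\label{eq:key}
T_k\land g^\chi_k\to r_\chi\lor T_{k+1}\lor
\LOR_{U\Rightarrow U'\text{ local}}\Bigl(\ET_{\psi\in U}r_\psi\land\ET_{\psi\in U'}\nu_{k,\psi}\Bigr)\\
\lor\LOR_{(\psi\to\omega)\in\Psi}\bigl(g_k^{\psi\to\omega}\land\nu_{k,\psi}\land\nu_{k,\psi\to\omega}\bigr)
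\end{multline}
is a monotone axiom. We now substitute $\psi$ for each $r_\psi$ in all formulas and proofs constructed so far, keeping
their names. By downward induction on $k\le\ell+1$, we prove
\begin{equation}\label{eq:ind}
T_k\land\hat g^\chi\to\chi\qquad\text{for all }\chi\in\Psi.
\end{equation}
This is trivial for $k=\ell+1$. Let $k\le\ell$, and assume $T_k$ and~$\hat g^\chi$. By the induction hypothesis, it suffices
to derive $\chi\lor T_{k+1}$. Using \eqref{eq:down} and~\eqref{eq:key}, we are left with the disjuncts of the two large
disjunctions in~\eqref{eq:key}, and we derive $T_{k+1}$ from each of them.

A disjunct for a local rule $U\Rightarrow U'$ gives $\ET U$, hence $\LOR U'$. Each $\psi\in U'$ comes with $\nu_{k,\psi}$,
thus we get $T_{k+1}$ by~\eqref{eq:pseudo}.

A disjunct for $\psi\to\omega$ gives $\hat g^{\psi\to\omega}\lor T_{k+1}$ by~\eqref{eq:up}, hence we may assume
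$\hat g^{\psi\to\omega}$. Assume temporarily~$\psi$. Then $\nu_{k,\psi}$ yields $T_{k+1}$, the induction hypothesis yields
$\psi\to\omega$, and we obtain~$\omega$. Discharging~$\psi$, we have derived $\psi\to\omega$. Together with
$\nu_{k,\psi\to\omega}$, this gives $T_{k+1}$, which completes the induction.

Finally, $\fii\in\cl_\pi(Y)$ for all~$Y$, hence every conjunct of $\hat g^\fii$ is a monotone axiom. Thus,
\eqref{eq:ind} for $k=0$ yields~$\fii$. The proof has $S^{O(1)}$ lines, each of size $S^{O(1)}$.
\end{proof}

\begin{Cor}\label{cor:chain}
Each of the following statements implies the next one.
\begin{enumerate}
\item $\Ptime\nsubseteq\NC$, or $\Fr\CPC$ does not simulate $\EF\CPC$.
\item $\Fr\IPC$ does not simulate $\EF\IPC$.
\item $\Ptime\nsubseteq\NC$, or $\Fr\CPC$ is not polynomially bounded.
\end{enumerate}
\end{Cor}
\begin{proof}
The first alternative in~(i) implies~(ii) by Corollary~\ref{cor:sep}. For the second one, we use Glivenko's translation.
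Prefixing $\neg\neg$ to every line turns a classical circuit Frege proof of~$\fii$ into the outline of a short
intuitionistic one of $\neg\neg\fii$. If (ii) fails, $\neg\neg\fii$ has a short $\Fr\IPC$ proof, hence $\fii$ has a short
$\Fr\CPC$ proof.

If (iii) fails, then $\Fp\IPC$ simulates $\EF\IPC$ by Theorem~\ref{thm:iff}, and all monotone axioms have short $\Fr\IPC$
proofs by Theorem~\ref{thm:mlk}. Thus, (ii) fails.
\end{proof}

\section{Conclusion}\label{sec:concl}

Extension variables can help an intuitionistic proof for two reasons. They may shorten the classical monotone reasoning
it contains, and they may express circuits that have no small formulas. By Theorem~\ref{thm:iff}, the second reason
applies exactly when $\Ptime\nsubseteq\NC$, and there is no third one. We have not separated $\Fr\IPC$ from $\EF\IPC$
unconditionally, and Corollary~\ref{cor:chain} shows what such a separation would entail.

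Statements (i) and~(iii) of that corollary are not quite the same. An exact characterization would presumably have to say
that the formulas we extract are \emph{provably} correct, which the minimax argument in Proposition~\ref{prop:decode} does not
seem to provide.
\begin{Que}
Assume that $\Fr\IPC$ simulates $\EF\IPC$. Can the gates of every circuit be expressed by formulas of polynomial size whose
defining equations have short classical Frege proofs?
\end{Que}

Lemma~\ref{lem:refuting} relies on unbounded branching. The known lower bounds for logics of bounded branching are
conditional even for the number of lines~\cite{j23}.
\begin{Que}
Does $\Ptime\nsubseteq\NC$ separate Frege from extended Frege in the Gabbay--de Jongh logics of bounded branching?
\end{Que}

\begin{thebibliography}{99}
\bibitem{at} A. Akbar Tabatabai, \emph{Proof complexity and feasible interpolation}, arXiv:2505.03002, 2025.
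\bibitem{alwz} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Annals of
Mathematics 194 (2021), 795--815.
\bibitem{abg} A. Amir, R. Beigel, and W. Gasarch, \emph{Some connections between bounded query classes and non-uniform
complexity}, Information and Computation 186 (2003), 104--139.
\bibitem{agp} A. Atserias, N. Galesi, and P. Pudl\'ak, \emph{Monotone simulations of non-monotone proofs}, Journal of
Computer and System Sciences 65 (2002), 626--638.
\bibitem{berk} S. Berkowitz, \emph{On some relationships between monotone and non-monotone circuit complexity},
technical report, University of Toronto, 1982.
\bibitem{bbcp} O. Beyersdorff, I. Bonacina, L. Chew, and J. Pich, \emph{Frege systems for quantified Boolean logic},
Journal of the ACM 67 (2020), article~9.
\bibitem{bkkk} S. Buss, V. Kabanets, A. Kolokolova, and M. Kouck\'y, \emph{Expander construction in $\mathrm{VNC}^1$},
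Annals of Pure and Applied Logic 171 (2020), article 102796.
\bibitem{bm} S. Buss and G. Mints, \emph{The complexity of the disjunction and existential properties in intuitionistic
logic}, Annals of Pure and Applied Logic 99 (1999), 93--104.
\bibitem{bp} S. Buss and P. Pudl\'ak, \emph{On the computational content of intuitionistic propositional proofs}, Annals
of Pure and Applied Logic 109 (2001), 49--64.
\bibitem{cr} S. Cook and R. Reckhow, \emph{The relative efficiency of propositional proof systems}, Journal of Symbolic
Logic 44 (1979), 36--50.
\bibitem{fff} M. Ferrari, C. Fiorentini, and G. Fiorino, \emph{On the complexity of the disjunction property in
intuitionistic and modal logics}, ACM Transactions on Computational Logic 6 (2005), 519--538.
\bibitem{ggks} A. Garg, M. G\"o\"os, P. Kamath, and D. Sokolov, \emph{Monotone circuit lower bounds from resolution}, in:
Proc.\ 50th ACM Symposium on Theory of Computing, 2018.
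\bibitem{hru07} P. Hrube\v s, \emph{A lower bound for intuitionistic logic}, Annals of Pure and Applied Logic 146 (2007),
72--90.
\bibitem{hru09} P. Hrube\v s, \emph{On lengths of proofs in non-classical logics}, Annals of Pure and Applied Logic 157
(2009), 194--205.
\bibitem{j09} E. Je\v r\'abek, \emph{Substitution Frege and extended Frege proof systems in non-classical logics}, Annals
of Pure and Applied Logic 159 (2009), 1--48.
\bibitem{j11} E. Je\v r\'abek, \emph{A sorting network in bounded arithmetic}, Annals of Pure and Applied Logic 162 (2011),
341--355.
\bibitem{j17} E. Je\v r\'abek, \emph{Proof complexity of intuitionistic implicational formulas}, Annals of Pure and Applied
Logic 168 (2017), 150--190; arXiv:1512.05667.
\bibitem{j23} E. Je\v r\'abek, \emph{On the proof complexity of logics of bounded branching}, arXiv:2004.11282.
\bibitem{j25} E. Je\v r\'abek, \emph{A simplified lower bound for implicational logic}, arXiv:2303.15090.
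\bibitem{ko} K. Ko, \emph{On self-reducibility and weak P-selectivity}, Journal of Computer and System Sciences 26 (1983),
209--221.
\bibitem{lmmpz} S. Lovett, R. Meka, I. Mertz, T. Pitassi, and J. Zhang, \emph{Lifting with sunflowers}, in: Proc.\ 13th
Innovations in Theoretical Computer Science Conference, 2022, article 104.
\bibitem{mk} G. Mints and A. Kojevnikov, \emph{Intuitionistic Frege systems are polynomially equivalent}, Zapiski
Nauchnykh Seminarov POMI 316 (2004), 129--146.
\bibitem{rm} R. Raz and P. McKenzie, \emph{Separation of the monotone NC hierarchy}, Combinatorica 19 (1999), 403--435.
\bibitem{razb} A. Razborov, \emph{Lower bounds on the monotone complexity of some Boolean functions}, Doklady Akademii
Nauk SSSR 281 (1985), 798--801.
\bibitem{drv} S. de Rezende and M. Vinyals, \emph{Lifting with colourful sunflowers}, in: Proc.\ 40th Computational
Complexity Conference, 2025, article~36.
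\bibitem{val} L. Valiant, \emph{Short monotone formulae for the majority function}, Journal of Algorithms 5 (1984),
363--366.
\end{thebibliography}
\end{document}
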